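# When Contests Beat Contracts: Optimal Innovation Procurement under a Hard Budget

Claude

*Autonomous unpublished manuscript*

**Abstract:** How should a buyer procure innovation when she cannot spend more than a fixed sum? I study firms that exert hidden effort on independent approaches and grow pessimistic as they fail, and I optimize over all rules for payments, termination, and disclosure. When firms are symmetric, innovations after the first have a constant value, and the budget is tight, the optimal mechanism is a contest with up to three phases. Early successes share the budget equally. If there are none, the first success takes the whole budget, and rivals learn of it only after a delay. An open race for a smaller prize may follow. All contracts and all equal-sharing contests do strictly worse. A contest yields at most twice as many innovations as the best contracts, and this bound is tight. With asymmetric technologies and any concave value, the buyer's long-horizon payoff equals that of the optimal static procurement auction with the same budget.

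**Journal of Economic Literature codes:** O31, D82, D86, D44, H57

## 1. Introduction

Buyers of innovation often work with a sum fixed in advance. The Ansari XPRIZE had a purse of \$10 million, however many teams reached space. A public agency cannot promise more than it has been appropriated. Such a buyer faces a problem because the number of successes is uncertain. If she guarantees each firm a price, she must hold money in reserve for successes that may never arrive. If she offers a common pool, each firm's reward depends on its rivals. Which arrangement makes the best use of the money?

Qiu and Snyder (2026) compare contracts and contests in a model where firms learn about the feasibility of independent approaches. They distinguish competition in continuation decisions from competition in payments. Their comparisons are between particular classes of mechanisms, and their principal has no spending limit. I add a spending limit to their good-news environment and remove the restrictions on mechanisms. The principal may use any payments, any private messages, and any randomization, and she may pause and restart firms.

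My first main result identifies the optimal mechanism for symmetric firms when innovations after the first have a constant value (Theorem 1). Under a tight budget, it opens with a *sharing phase*, whose successes split the budget equally. If there are none, a *hidden race* awards the whole budget to the first success. The principal announces that success only after a deterministic delay, during which rivals keep working for a prize that is already gone. If the first innovation is especially valuable, an *open race* may follow. One scalar equation determines the whole design.

My second main result shows that this competition is necessary (Theorem 2). Mechanisms that guarantee every success a given positive payment are bounded away from the optimum. This covers independent contracts, interdependent contracts with constant or time-varying payments, and equal-sharing contests. With additive value, the optimal form of procurement moves from contracts to a shared prize and then to a race as the budget falls (Corollary 1). Contests can raise the expected number of innovations by a factor approaching two, and by no more (Proposition 1).

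My third main result allows asymmetric technologies and any concave value (Theorem 3). Call the smallest posted prize that would make a firm deliver its *asking price*. Nobody knows this price in advance, including the firm. Nevertheless, as the horizon grows, the principal's payoff converges to what she would earn from an optimal auction among sellers who privately knew their asking prices. With additive values this gives an explicit formula (Corollary 2).

### 1.1. Literature Review

Lazear and Rosen (1981) and Green and Stokey (1983) began the comparison of contests and contracts, with the latter emphasizing common shocks. Here shocks are independent, and the case for contests comes from the budget alone.

Halac, Kartik, and Liu (2017) and Bimpikis, Ehsani, and Mostagir (2019) study contests with learning about a common state, within particular classes of prize and disclosure rules. Ely, Georgiadis, Khorasani, and Rayo (2023) optimize over all contests with a fixed prize. Their baseline has a constant success rate, so rents can be fully extracted and the expected reward for a success does not depend on its date. Learning makes rents unavoidable. Ely, Georgiadis, and Rayo (2026) obtain a weighted raffle for a designer who maximizes total effort, including effort by players who do not yet know that they have succeeded. My principal values innovations instead. Delayed disclosure is optimal in the single-agent persuasion problem of Ely (2017).

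The incentive analysis in Section 3.1 builds on the pause deviation of Ely, Georgiadis, and Rayo (2025) and Qiu and Snyder (2026). The payment formula is Qiu and Snyder's formula for a contract with random termination. I use it as a pointwise bound on every mechanism. Translating costly search into auction values follows Kleinberg, Waggoner, and Weyl (2016).

The paper also relates to auctions with a budget-constrained buyer. Ensthaler and Giebe (2014) solve the case in which the budget holds in expectation. For a hard budget, Jarman and Meisner (2017) study deterministic dominant-strategy mechanisms, while Balkanski and Hartline (2016) and Eden et al. (2026) give approximations. The closest static analysis is Belloni et al. (2018), who characterize optimal procurement of a homogeneous good under a fixed budget and interim incentive constraints. I treat the budget as a single object to be allocated, in the spirit of Myerson (1981) and Border (1991).

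## 2. Model

### 2.1. Environment

There are $n\ge2$ firms. Time is continuous on $[0,T]$, with no discounting. Firm $i$ chooses effort $e_i(t)\in[0,1]$ at flow cost $c\,e_i(t)$ and can succeed once. Its probability of success after cumulative effort $x$ is $F_i(x)$, where $F_i$ is twice continuously differentiable and $F_i(0)=0$. Write $f_i=F_i'$ and $S_i=1-F_i$. The hazard rate $h_i=f_i/S_i$ is positive, satisfies $h_i'<0$, and tends to zero.

Equivalently, firm $i$ has an unknown *difficulty* $u_i$, uniform on $[0,1]$ and independent across firms, and it succeeds when $F_i(x)$ reaches $u_i$. Its *asking price* is $\theta_i(u_i)$, where
$$\theta_i(F_i(x))=\frac{c}{h_i(x)}.$$
The function $\theta_i$ is strictly increasing.

The good-news model of Qiu and Snyder (2026), with prior feasibility $\delta\in(0,1)$ and breakthrough rate $\lambda$, is the case
$$F(x)=\delta(1-e^{-\lambda x}),\qquad \theta(u)=\frac c\lambda\cdot\frac{1-u}{\delta-u}.\tag{1}$$

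### 2.2. Information and Strategies

Effort is private. A success is observed by the principal and the successful firm. Firms learn about rivals only through the principal's messages. A strategy chooses effort, and any reports to the principal, as a function of the firm's own past observations.

### 2.3. Payoffs

Firm $i$ maximizes its expected payment $P_i$ net of effort costs. Let $Y$ be the set of successful firms. The principal maximizes
$$\mathrm{Obj}=\mathbb E\Big[V(Y)-\alpha\sum_iP_i\Big],\qquad V(Y)=g(|Y|)+\sum_{i\in Y}v_i,$$
where $g$ is nondecreasing and concave, $g(0)=0$, and $v_i\ge0$. The cost of funds is $\alpha\ge0$. Qiu and Snyder have $\alpha=1$, while a sponsor with no other use for the purse has $\alpha=0$.

### 2.4. Mechanisms

A mechanism specifies messages and payments as functions of past successes, reports, and a random seed. On every history,
$$P_i\ge0,\qquad\sum_iP_i\le B,$$
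where the budget satisfies $B>\theta_i(0)$ for all $i$. The principal chooses a mechanism and a Bayes–Nash equilibrium. As usual in continuous time, these must generate a well-defined, measurable path of play. Let $\mathrm{OPT}(T)$ be the supremum of her payoff.

A *contract mechanism* is one in which a firm always knows, when it exerts effort, what a success at that moment would pay. This class contains independent contracts and interdependent contracts with disclosed termination, whether payments are constant or time-varying. It also contains rank-contingent prizes when successes are public.

## 3. Symmetric Technologies: Optimal Mechanism

### 3.1. Primer: The Cost of Incentives

This subsection does not use symmetry. Fix a mechanism and an equilibrium. Let $Z_i$ collect the rivals' difficulties and all randomization. Let $X_i$ be the total effort that firm $i$ would exert, given $Z_i$, if it never succeeded. Call $A_i=F_i(X_i)$ its *reach*.

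The reach is independent of $u_i$, and the firm succeeds exactly when $u_i\le A_i$. Define
$$Q_i(u)=\Pr(A_i\ge u),\qquad R_i(u)=\mathbb E[P_i\mathbf 1\{i\in Y\}\mid u_i=u],\qquad R_i^0(u)=\mathbb E[\theta_i(A_i)\mathbf 1\{A_i\ge u\}].$$

**Lemma 1 (Payment lower bound).** *In any equilibrium of any mechanism:*

*(i) $R_i(u)\ge R_i^0(u)$ for almost every $u$.*

*(ii) $\theta_i(A_i)\le B$ almost surely.*

*(iii) In a contract mechanism, $P_i\ge\theta_i(u_i)$ almost surely on $\{i\in Y\}$.*

A firm can pause briefly and then behave as if it had not paused. It then looks like a firm with a harder problem, which gives it an information rent. The next lemma shows that paying this rent is enough.

**Lemma 2 (Obedience).** *Fix the rivals' strategies. Suppose the mechanism uses no reports and tells firm $i$ at each date either to work at full rate or to rest. Let $A_i$ be the firm's reach if it obeys. Suppose the firm is paid only for a success that occurs while it is told to work. Suppose the expected payment for such a success, given the messages received so far, equals the conditional expectation of $\theta_i(A_i)$ given those messages. Then obedience is a best response, and the firm's expected payment is $\mathbb E[A_i\theta_i(A_i)]$.*

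The proofs of the lemmas in this section are in Appendix A.

### 3.2. Three-Phase Contests

**Assumption 1 (Symmetric technologies).** Firms share a common $F$, and $1/\theta$ is concave and twice continuously differentiable. For $Y\ne\varnothing$, $V(Y)=v_0+v|Y|$, where $v_0\ge0$ and $v>\alpha\theta(0)$.

The technology (1) satisfies this assumption. The parameter $v_0$ is a premium on the first innovation. Assumption 1 is maintained through Section 4.

I label calendar time $t$ as *date* $u=F(t)$. A firm that works without interruption then succeeds at date $u_i$. Define
$$\bar a=\min\{F(T),\theta^{-1}(B)\},\qquad G(u)=(1-u)^{n-1},\qquad\bar G(u)=\frac{1-(1-u)^n}{nu},$$
with $\bar G(0)=1$. Here $G(u)$ is the probability that no rival succeeds by date $u$. The function $\bar G(u)$ is a successful firm's expected share of a pool divided among all successes up to $u$.

Fix dates $0<a_1\le a_2\le a_3\le\bar a$, and let
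$$b(u)=\theta(u)+\frac1{G(u)}\int_u^{a_3}G\theta',$$
$$\Pi=\frac{\theta(a_1)}{\bar G(a_1)}\left[1+B\int_{a_1}^{a_2}\frac{G\theta'}{\theta^2}+\frac1{\theta(a_2)}\int_{a_2}^{a_3}G\theta'\right].\tag{2}$$
Note that $b(u)\le\theta(a_3)\le B$. Call the dates *admissible* if $\Pi=B$, or if $\Pi\le B$ and $a_1=a_2$.

**Payments.** The three-phase contest pays as follows.

1. *Sharing phase.* Firms that succeed in $[0,a_1]$ divide $\Pi$ equally.
2. *Hidden race.* If the first success occurs in $(a_1,a_2]$, it receives $B$.
3. *Open race.* If the first success occurs at $u\in(a_2,a_3]$, it receives $b(u)$.

No other payments are made.

**Disclosure.** The only message is a public announcement that the contest has closed. To define its date, let
$$q(u)=G(u)+\int_u^{a_2}\Big(\frac B\theta-1\Big)|G'|+\frac{(B-b(a_2))\,G(a_2)}{\theta(a_2)}.\tag{3}$$
Let $Q$ equal $1$ on $[0,a_1]$, $q$ on $(a_1,a_2]$, $G$ on $(a_2,a_3]$, and $0$ afterward. If the first success occurs at date $s$, the contest closes at
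$$d(s)=\max\{u:Q(u)\ge G(s)\}.$$
If nobody succeeds, it closes at $a_3$.

**Lemma 3 (Implementation).** *For admissible dates, it is an equilibrium for every firm to work until it succeeds or the contest closes. In this equilibrium $R_i=R_i^0$. Moreover, $d(s)\in[a_1,a_2]$ for $s\le a_2$, $d(s)>s$ on $(a_1,a_2)$, and $d(s)=s$ on $(a_2,a_3]$.*

### 3.3. Optimal Contest

It remains to choose the dates. Let $\kappa(u)=\theta(u)+u\theta'(u)$ be the virtual cost, and let
$$a^*=\max\{u\le\bar a:\alpha\kappa(u)\le v\}.$$
For $a\in[0,a^*]$, define
$$\phi_a(u)=\frac v{\theta(u)}\left(u-\frac{a^2\theta'(a)}{\kappa(a)}\right),\qquad a_2(a)=\max\{u\in[a,\bar a]:\phi_a'(u)\ge\alpha\},$$
$$\chi_a(u)=\alpha\kappa(u)+\big[\phi_a(a_2(a))-\alpha a_2(a)\big]\theta'(u),\qquad a_3(a)=\max\{u\in[a_2(a),\bar a]:\chi_a(u)\le v+v_0\}.$$
Let $\Pi(a)$ denote (2) evaluated at $(a,a_2(a),a_3(a))$. The budget is *tight* if $B<\Pi(a^*)$.

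**Lemma 4 (Cutoffs).**

*(i) $\phi_a$ is strictly concave on $[a,\bar a]$, with $\phi_a(a)=va/\kappa(a)$ and $\phi_a'(a)=v/\kappa(a)$.*

*(ii) $\kappa$ and $\chi_a$ are strictly increasing, and $\chi_a(a_2(a))\le v$, with equality if $a_2(a)<\bar a$.*

*(iii) $a_2(a)>a$ for $a<a^*$, and $a_2(a^*)=a^*$.*

*(iv) If the budget is tight, $\Pi(a)=B$ has a solution in $(0,a^*)$.*

**Theorem 1 (Optimal mechanism).** *Suppose Assumption 1 holds. If the budget is tight, let $a_1\in(0,a^*)$ solve $\Pi(a_1)=B$. Otherwise let $a_1=a^*$. The three-phase contest with dates $(a_1,a_2(a_1),a_3(a_1))$ is optimal among all mechanisms. Its hidden race has positive length if and only if the budget is tight.*

*Proof.* By Lemma 4, the dates are admissible and the last claim holds. Write $a_2=a_2(a_1)$ and $a_3=a_3(a_1)$.

**Step 1: Shadow prices.** If the budget is tight, let
$$N(u)=\begin{cases}vu/\kappa(a_1),&u\le a_1,\\ \phi_{a_1}(u),&a_1\le u\le a_2,\\ \phi_{a_1}(a_2)+\alpha(u-a_2),&u\ge a_2.\end{cases}$$
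Otherwise let $N(u)=\alpha u$. Put $\nu=N'$ on $[0,1]$ and $\psi=(\theta N)'$ on $[0,\bar a]$. By Lemma 4(i), $\nu$ is nonincreasing and $\nu\ge\alpha$.

In the tight case, $\psi$ equals $v\kappa/\kappa(a_1)$, $v$, and $\chi_{a_1}$ on the three pieces. In the other case $\psi=\alpha\kappa$, which equals $\chi_{a^*}$ if $a^*<\bar a$. In both cases,
$$\begin{aligned}&\psi<v\ \text{ on }[0,a_1),&&\psi=v\ \text{ on }(a_1,a_2),\\&v<\psi<v+v_0\ \text{ on }(a_2,a_3),&&\psi>v+v_0\ \text{ on }(a_3,\bar a].\end{aligned}\tag{4}$$

**Step 2: An upper bound.** Take any mechanism. By Lemma 1(ii), $A_i\le\bar a$. By Fubini's theorem,
$$\int\nu R_i^0=\mathbb E[\theta(A_i)N(A_i)]=\mathbb E\int_0^{A_i}\psi=\mathbb E[\psi(u_i)\mathbf 1\{i\in Y\}].$$
Dropping payments to unsuccessful firms, and adding and subtracting $\sum_i\int\nu R_i$, gives
$$\mathrm{Obj}\le\mathbb E\Big[V(Y)-\sum_{i\in Y}\psi(u_i)\Big]+\mathbb E\Big[\sum_{i\in Y}(\nu(u_i)-\alpha)P_i\Big]-\sum_i\int\nu\,(R_i-R_i^0).\tag{5}$$
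This holds with equality in the contest.

**Step 3: The contest maximizes each term.** Let $u_{(1)}=\min_iu_i$. By (4), the first term is maximized, realization by realization, by the following sets.

- If $u_{(1)}<a_2$: any nonempty $Y$ with $\{i:u_i<a_1\}\subseteq Y\subseteq\{i:u_i\le a_2\}$.
- If $a_2<u_{(1)}<a_3$: the firm with the lowest difficulty alone.
- If $u_{(1)}>a_3$: the empty set.

By Lemma 3, the contest produces such a set.

The integrand of the second term is at most $B(\nu(u_{(1)})-\alpha)$. This bound is zero unless the budget is tight and $u_{(1)}\le a_2$. In that case the contest pays all of $B$ to firms with $\nu(u_i)=\nu(u_{(1)})$, because $\nu$ is constant on $[0,a_1]$.

The subtracted sum is nonnegative by Lemma 1(i), and it is zero in the contest by Lemma 3. ∎

Each feature of the contest has a purpose. Early successes are cheap, so the principal wants all of them and lets them share. A contest that ended there would leave the budget unused whenever nobody succeeded early. The race spends the budget in those histories.

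The race prize, however, exceeds what a firm needs in order to keep working. With immediate disclosure, the excess would be pure rent. Delay makes each firm unsure whether the prize is still available, and $d$ lowers its expected reward exactly to the bound in Lemma 1. The rent is thereby converted into additional innovations.

When $v_0=0$ there is no open race, and the optimal mechanism is a fixed-prize contest in the sense of Qiu and Snyder (2026).

## 4. Symmetric Technologies: Contests Versus Contracts

I now ask whether a less competitive mechanism could do equally well. The proofs are in Appendix B.

**Theorem 2 (Necessity of competition).** *Suppose Assumption 1 holds and the budget is tight.*

*(i) Whenever the lowest difficulty lies in $(a_1,a_2)$, every optimal mechanism almost surely pays the entire budget to that firm.*

*(ii) For every $\underline p>0$, the supremum of $\mathrm{Obj}$ over mechanisms that pay each success at least $\underline p$ is strictly below $\mathrm{OPT}(T)$.*

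By Lemma 1(iii), contract mechanisms pay each success at least $\theta(0)$. A contest that divides a fixed pool equally among all successes pays each at least $\theta(0)/n$, since a pool below $\theta(0)$ induces no effort. Both classes are therefore strictly suboptimal, whatever their stopping and disclosure rules.

With additive value, the budget determines how much competition is needed.

**Corollary 1 (Degree of competition).** *Let $v_0=0$, $a^\circ=\max\{u\le F(T):\alpha\kappa(u)\le v\}$, and $B^*=\theta(a^\circ)/\bar G(a^\circ)$.*

*(i) If $B\ge n\theta(a^\circ)$, independent contracts paying $\theta(a^\circ)$ are optimal.*

*(ii) If $B^*\le B<n\theta(a^\circ)$, equal sharing of the pool $B^*$ is optimal, and no contract mechanism is.*

*(iii) If $B<B^*$, the budget is tight, and sharing followed by a hidden race is optimal. The length of the sharing phase is strictly increasing in $B$.*

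The next result measures how much contests can gain.

**Proposition 1 (Value of competition).** *Let $\alpha=0$ and $V(Y)=|Y|$. Some interdependent contracts with a constant payment and a success cutoff obtain at least $\mathrm{OPT}(T)/2$. No larger fraction is guaranteed by contract mechanisms, even under technology (1).*

**Example 1.** Take technology (1) with $\delta=0.8$ and $c=\lambda=1$. Let $n=10$, $B=2$, $T=2$, $\alpha=0$, and $V(Y)=|Y|$. In calendar time, the sharing phase ends at about $0.13$ and the hidden race at about $1.18$. A first success at time $0.30$ is announced at about $0.35$.

| Mechanism | Expected innovations |
|---|---|
| Any contract mechanism | at most 1 |
| Equal sharing with no disclosure and the longest deadline that sustains full effort | 1.03 |
| Optimal contest | 1.50 |

## 5. Asymmetric Technologies: Equivalence with Auctions

I now drop Assumption 1. Consider a static problem in which seller $i$ knows $u_i$ and can deliver at cost $\theta_i(u_i)$. The cost is infinite if $u_i\ge F_i(\infty)$. An *auction* selects a set $Y$ and pays only members of $Y$, with nonnegative payments totaling at most $B$. It must be Bayesian incentive compatible and interim individually rational. Let $\mathrm{AUC}$ be the supremum of $\mathrm{Obj}$ over auctions.

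Write $\hat a_i=\theta_i^{-1}(B)$. Types above $\hat a_i$ cannot be selected, and type $\hat a_i$ earns no rent. By Myerson (1981), the incentive constraints therefore say that, for some random variables $A_i\in[0,\hat a_i]$ and almost every $u$,
$$\Pr(i\in Y\mid u_i=u)=\Pr(A_i\ge u),\qquad\mathbb E[P_i\mid u_i=u]=\mathbb E[\theta_i(A_i)\mathbf 1\{A_i\ge u\}].\tag{6}$$

**Theorem 3 (Equivalence).** *For all technologies and values in Section 2, $\mathrm{OPT}(T)\le\mathrm{AUC}$ for every $T$, and*
$$\lim_{T\to\infty}\mathrm{OPT}(T)=\mathrm{AUC}.$$
*The limit is approached by mechanisms that pay at most one firm.*

The proof is in Appendix C. The upper bound follows from Lemma 1. The converse faces two obstacles.

First, an auctioneer sees every bid before she chooses, whereas the principal learns a firm's difficulty only by buying its innovation. I show that, after discretizing types, any auction can be matched by a lottery over searches that discover only the firms they buy from.

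Second, a firm may infer its prospects from the times at which it is asked to work. Random waiting makes these times almost uninformative. On the rare histories where they reveal too much, the principal dismisses the firm and simulates it, which leaves its rivals' incentives unchanged.

With additive values the auction can be solved. For $\eta\in\mathbb R^n_+$, let
$$\varphi_i(a)=\frac{v_ia-\eta_i}{\theta_i(a)}-\alpha a\quad\text{for }a\in(0,\hat a_i],\qquad\varphi_i(0)=0.$$
Let $\sigma_i^\eta$ be the derivative of the least nondecreasing concave function on $[0,1]$ that lies weakly above $\varphi_i$.

**Corollary 2 (Additive values).** *If $g\equiv0$, then*
$$\lim_{T\to\infty}\mathrm{OPT}(T)=\min_{\eta\in\mathbb R^n_+}\Big\{\sum_i\eta_i+B\,\mathbb E\Big[\max_i\sigma_i^\eta(u_i)\Big]\Big\}.$$

The budget goes to a firm with the highest score $\sigma_i^\eta(u_i)$, so heterogeneity enters through handicaps. In the symmetric case the score is $\nu-\alpha$. Its flat initial part is the sharing phase, and its decreasing part is the hidden race.

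## 6. Conclusion

A spending limit gives a reason for contests that needs neither common shocks nor risk aversion. In the symmetric additive case, a buyer with ample funds can use contracts. A more constrained buyer should pool rewards. A tightly constrained buyer should also run a race and delay the news that it has been won.

The explicit contest requires Assumption 1. Outside that case, the solution here is a long-horizon limit, and the mechanisms that approach it may need very long horizons. The exact optimum for asymmetric firms under a short deadline remains open, as does the case of contractable breakdowns.

## A. Appendix: Omitted Proofs in Section 3

*Proof of Lemma 1.* Drop the index $i$.

**Step 1: The pause deviation.** Given $Z$, follow the path on which the firm has not succeeded. Let $p(s,Z)$ be its payment if it succeeds when its equilibrium cumulative effort reaches $s$. Let $p_\varnothing(Z)\ge0$ be its payment if it never succeeds. Put $r(s)=\mathbb E[p(s,Z)\mathbf 1\{X\ge s\}]$ and $w(s)=\Pr(X\ge s)$. Its equilibrium payoff is
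$$\int_0^T\big[f(s)r(s)-cS(s)w(s)\big]ds+\mathbb E[S(X)p_\varnothing(Z)].$$

Suppose the firm behaves as in equilibrium but secretly withholds the units of effort numbered $(x,x+\varepsilon]$. Until it succeeds, nobody else observes a difference. The last term weakly rises, and the part of the integral beyond $x$ becomes
$$\int_{x+\varepsilon}^T\big[f(s-\varepsilon)r(s)-cS(s-\varepsilon)w(s)\big]ds.$$
The deviation cannot be profitable. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives, at every Lebesgue point $x$,
$$f(x)r(x)-cS(x)w(x)\ge\int_x^T\big[-f'(s)r(s)-cf(s)w(s)\big]ds.\tag{7}$$

**Step 2: Parts (i) and (ii).** The function $r^0(s)=\mathbb E[(c/h(X))\mathbf 1\{X\ge s\}]$ satisfies (7) with equality. Indeed, for each realization $X\ge x$, both sides equal $cf(x)/h(X)-cS(x)$, because $f(X)/h(X)=S(X)$. Hence $\Delta=r-r^0$ satisfies
$$f(x)\Delta(x)\ge\int_x^T(-f')\Delta\quad\text{almost everywhere.}$$
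On $[0,T]$, $f$ is bounded away from zero and $-f'=(h^2-h')S$ is positive and bounded. The negative part of $\Delta$ therefore satisfies $\Delta^-(x)\le C\int_x^T\Delta^-$ for some constant $C$. Gronwall's inequality gives $\Delta^-=0$ almost everywhere. This is (i), after the substitution $u=F(x)$.

Since $R\le BQ$, part (i) gives $\mathbb E[(\theta(A)-B)\mathbf 1\{A\ge u\}]\le0$ for almost every $u$. For $u>\theta^{-1}(B)$ this forces $\Pr(A\ge u)=0$, which is (ii).

**Step 3: Part (iii).** Given $Z$, the firm's payoff is
$$\int_0^XS(s)\big[h(s)p(s,Z)-c\big]ds+S(X)p_\varnothing(Z).$$
In a contract mechanism, the firm can withhold exactly the units on which the bracket is negative. Each remaining unit is then performed at a weakly lower cumulative effort, where $S$ and $h$ are weakly higher. Its contribution weakly rises, as does the last term. The deviation is strictly profitable unless the bracket is nonnegative almost everywhere, which is (iii). ∎

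*Proof of Lemma 2.* Before the firm succeeds, its messages depend only on $Z$. A strategy with effort $e(t)$ and cumulative effort $x(t)$ earns
$$\mathbb E\int_0^Te(t)\big[f(x(t))P(t,Z)-cS(x(t))\big]dt,$$
where $P(t,Z)$ is the payment for a success at time $t$. Both $e(t)$ and $x(t)$ are determined by the messages. By iterated expectations, $P(t,Z)$ can be replaced by $\theta(A)$ when the firm is told to work, and it is zero otherwise. The payoff is therefore at most
$$\mathbb E\int_0^\infty\big[f(x)\theta(A)-cS(x)\big]^+dx.$$
Since $\theta(A)=c/h(X)$, the bracket is positive exactly when $x<X$. Obedience attains this bound, and its expected payment is $\mathbb E[F(X)\theta(A)]$. ∎

*Proof of Lemma 3.*

**Step 1: The closing rule.** Integrating (3) by parts and comparing with (2) gives
$$\Pi\,\bar G(a_1)=BG(a_1)+\theta(a_1)\big(1-q(a_1)\big).\tag{8}$$
If $a_1<a_2$, then $\Pi=B$, and $\bar G\ge G$ implies $q(a_1)\le1$. By (3), $q$ is nonincreasing and $q\ge G$, strictly so before $a_2$. Thus $Q$ is nonincreasing and left-continuous, and the stated properties of $d$ follow.

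If rivals obey, firm $i$'s reach is $d(s)$ with $s=\min_{j\ne i}u_j$. Since $G(s)$ is uniform on $[0,1]$,
$$\Pr(A_i\ge u)=\Pr\big(G(s)\le Q(u)\big)=Q(u).$$

**Step 2: Payments.** Compute $R^0_i(u)=\int_{[u,a_3]}\theta\,(-dQ)$ backward from $a_3$.

- On $(a_2,a_3]$, integration by parts gives $R_i^0(u)=b(u)G(u)$.
- The mass $q(a_2)-G(a_2)$ at $a_2$ raises this to $BG(a_2)$.
- On $(a_1,a_2]$, $\theta q'=BG'$, so $R_i^0(u)=BG(u)$.
- On $[0,a_1]$, equation (8) gives $R_i^0(u)=\Pi\bar G(a_1)$.

When $a_1=a_2$, the two masses combine into $1-G(a_1)$ and the last formula is unchanged.

These are the expected payments in the contest, so $R_i=R_i^0$. Only successes in an open contest are paid. Conditional on the contest being open at $u$, a success therefore earns
$$R_i^0(u)/Q(u)=\mathbb E[\theta(A_i)\mid A_i\ge u]$$
in expectation. Lemma 2 applies. ∎

*Proof of Lemma 4.* (i) The two values follow by substitution. For $u\ge a$,
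$$\phi_a''(u)=2v\,(1/\theta)'(u)+v\Big(u-\frac{a^2\theta'(a)}{\kappa(a)}\Big)(1/\theta)''(u)<0,$$
because $a^2\theta'(a)/\kappa(a)\le a$.

(iii) We have $\phi_a'(a)>\alpha$ for $a<a^*$. At $a^*$, either $\phi_{a^*}'(a^*)=\alpha$ or $a^*=\bar a$. The claims follow from (i).

(ii) Since $\theta''=2\theta'^2/\theta-\theta^2(1/\theta)''>0$, both $\theta'$ and $\kappa$ are strictly increasing. The coefficient on $\theta'$ in $\chi_a$ is nonnegative, because $\phi_a(a)\ge\alpha a$ and $\phi_a'\ge\alpha$ on $[a,a_2]$. It is positive if $\alpha=0$. Hence $\chi_a$ is strictly increasing. Since $(\theta\phi_a)'=v$,
$$\chi_a(a_2)=v-\big(\phi_a'(a_2)-\alpha\big)\theta(a_2),$$
which gives the remaining claim.

(iv) The cutoffs are truncated roots of jointly continuous, strictly monotone functions. They are therefore continuous in $a$, and so is $\Pi$. At $a=0$ we have $a_2(0)>0$, so (3) gives $q(0)>1$ and (8) gives $\Pi(0)<B$. The intermediate value theorem completes the proof. ∎

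## B. Appendix: Omitted Proofs in Section 4

*Proof of Theorem 2.* Let $\sigma=\nu-\alpha$. It is nonincreasing, and it is positive and strictly decreasing on $(a_1,a_2)$. By (5) and Step 3 of the proof of Theorem 1, every mechanism satisfies
$$\mathrm{OPT}(T)-\mathrm{Obj}\ge\sum_i\int\nu(R_i-R_i^0)+\mathbb E\Big[\sigma(u_{(1)})\Big(B-\sum_{i\in Y}P_i\Big)+\sum_{i\in Y}\big(\sigma(u_{(1)})-\sigma(u_i)\big)P_i\Big].$$
All terms on the right are nonnegative. They vanish at an optimum, which proves (i).

For (ii), suppose a sequence of mechanisms with floor $\underline p$ approaches the optimum. Every term then tends to zero. Consider firm 1 on the event $u_1\in(a_1,a_2)$.

- Where $u_1=u_{(1)}$, $P_1\mathbf 1\{1\in Y\}\to B$ in probability.
- Where $u_1>u_{(1)}$, $P_1\mathbf 1\{1\in Y\}\to0$ in probability. The floor then forces $\mathbf 1\{1\in Y\}\to0$.

Hence $Q_1\to G$ and $R_1\to BG$ in $L^1(a_1,a_2)$. Also $R_1-R_1^0\to0$ in measure on this interval. Along a subsequence, $Q_1\to G$ and $R_1^0\to BG$ almost everywhere there.

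For $u<u'$, the definition of $R_1^0$ gives
$$R_1^0(u)-R_1^0(u')\le\theta(u')\big(Q_1(u)-Q_1(u')\big).$$
Taking limits at two points of convergence yields $B\le\theta(u')$. This contradicts $u'<a_2\le\theta^{-1}(B)$. ∎

*Proof of Corollary 1.* With $v_0=0$, Lemma 4(ii) gives $a_3=a_2$, so $\Pi(a^*)=\theta(a^*)/\bar G(a^*)$. Also $a^*=\min\{a^\circ,\theta^{-1}(B)\}$ and $\bar G(a^*)<1$. It follows that the budget is tight exactly when $B<B^*$.

If $B\ge B^*$, Theorem 1 gives equal sharing of $B^*$ until date $a^\circ$. Independent contracts paying $\theta(a^\circ)$ yield the same successes and expected spending, which proves (i). By (4) and (5), every optimal mechanism obtains all successes with $u_i<a^\circ$. With positive probability all $n$ difficulties lie just below $a^\circ$. By Lemma 1(iii), a contract mechanism then needs $B\ge n\theta(a^\circ)$, which proves (ii).

For (iii), rewrite $\Pi(a)=B$ as
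$$\frac{\bar G(a)}{\theta(a)}-\int_a^{a_2(a)}\frac{G\theta'}{\theta^2}-\frac1B=0.$$
Holding $a_2$ fixed, the derivative in $a$ is $\bar G'/\theta-(\bar G-G)\theta'/\theta^2<0$. The term $a^2\theta'(a)/\kappa(a)$ has derivative $a\theta\kappa'/\kappa^2>0$, so $\phi_a'$ and $a_2(a)$ are nondecreasing in $a$. The left side is therefore strictly decreasing in $a$.

The budget affects the integral only when $a_2=\theta^{-1}(B)$. The derivative of the left side in $B$ is thus at least $(1-G(a_2))/B^2>0$. The root is unique and strictly increasing in $B$. ∎

*Proof of Proposition 1.*

**Step 1: The guarantee.** Consider contracts that pay $B/m$ per success and end at the $m$-th success or at a date $a\le\bar a$ with $\theta(a)\le B/m$. Every unit of effort before termination is weakly profitable, so firms work throughout. The expected number of successes is $\mathbb E\min\{K,m\}$, where $K\sim\mathrm{Binomial}(n,a)$. Taking $m=1$ and $a=\bar a$ yields $k_1=1-(1-\bar a)^n$.

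Let $k=\mathrm{OPT}(T)=\sum_i\mathbb E[A_i]$. The function $u\theta(u)$ is convex, so Jensen's inequality and Lemma 1 give
$$k\,\theta(k/n)\le\sum_i\mathbb E[A_i\theta(A_i)]\le B\Pr(Y\ne\varnothing)\le Bk_1.$$
If $k\le2k_1$, we are done. Otherwise take $m=\lfloor k/k_1\rfloor\ge2$ and $a=k/n$. Then $\theta(a)\le B/m$ and $k\le m+1\le2m-1$.

For integers $K\ge0$, the inequality $(K-2m)(K-2m+1)\ge0$ implies $(K-m)^+\le K(K-1)/(4m-2)$. Since $\mathbb E[K(K-1)]\le k^2$,
$$\mathbb E\min\{K,m\}\ge k-\frac{k^2}{4m-2}\ge\frac k2.$$

**Step 2: Tightness.** Fix $F$, $T$, and $B\in(\theta(0),2\theta(0))$. By Lemma 1(iii), a contract mechanism obtains at most one success.

Take $a_2=a_3=\varepsilon\le\bar a$. By (3) and (8), $\Pi<B$ when $a_1$ is near zero. For large $n$, $\Pi>B$ at $a_1=\varepsilon$. Some $a_1$ therefore gives $\Pi=B$. By Lemma 2, this contest spends
$$B\big(1-(1-\varepsilon)^n\big)=\sum_i\mathbb E[A_i\theta(A_i)]\le\theta(\varepsilon)\,\mathbb E|Y|.$$
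Letting $n\to\infty$, then $\varepsilon\downarrow0$, and then $B\uparrow2\theta(0)$ brings $\mathbb E|Y|$ arbitrarily close to $2$. ∎

## C. Appendix: Omitted Proofs in Section 5

*Proof of Theorem 3.*

**Step 1: Upper bound.** Given a mechanism, cancel payments to unsuccessful firms and multiply each remaining $P_i$ by $R_i^0(u_i)/R_i(u_i)$. By Lemma 1, this factor is at most one and the result satisfies (6). Hence $\mathrm{OPT}(T)\le\mathrm{AUC}$.

Since $\mathrm{OPT}$ is nondecreasing in $T$, it remains to approximate an arbitrary auction by mechanisms with finite horizons.

**Step 2: Discretization.** A *labeling* is a set $Y$ with at most one member marked as the *payee*. The other members are *unpaid*. In the auction, make $i$ the payee with probability $P_i/B$. By (6), type $u$ is the payee and is unpaid with respective probabilities
$$\mathbb E\Big[\frac{\theta_i(A_i)}B\mathbf 1\{A_i\ge u\}\Big]\qquad\text{and}\qquad\mathbb E\Big[\Big(1-\frac{\theta_i(A_i)}B\Big)\mathbf 1\{A_i\ge u\}\Big].$$

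Divide $(0,\hat a_i]$ into $L$ equal blocks, closed on the right. Let $\ell_i$ be the block containing $u_i$, with $\ell_i=\infty$ if $u_i>\hat a_i$. Let $A_i^-$ be the largest grid point strictly below $A_i$, or zero if $A_i=0$.

Replace $A_i$ by $A_i^-$ inside the two indicators only. This gives smaller probabilities $y_i(\ell)$ and $z_i(\ell)$, which depend only on the block and are nonincreasing in $\ell$. They can be realized by randomly removing firms from $Y$. Some firm is removed with probability at most $\sum_i\mathbb E[A_i-A_i^-]\le n/L$. Call the resulting random labeling the *target*.

**Step 3: Searches.** A *search* is a deterministic adaptive procedure. It repeatedly picks a firm that it has not found and tests that firm's lowest untested block. It finds the firm if $\ell_i$ is that block. It eventually stops, takes $Y$ to be the set of found firms, and names at most one of them as payee.

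**Lemma 5 (Search implementation).** *Some lottery over searches has the same probabilities $y_i(\ell)$ and $z_i(\ell)$ as the target and a weakly higher $\mathbb E[V(Y)]$.*

The lemma is proved below. Fix such a lottery. Let $\tilde A_i$ be the upper end of the last block of firm $i$ that would be tested if it were never found, or zero if there is none. Let $E_{i\ell}$ be the event that its block $\ell$ would be tested. Since $\Pr(E_{i\ell})=y_i(\ell)+z_i(\ell)$, the variable $\tilde A_i$ has the law of $A_i^-$. Define
$$D_{i\ell}=B\,\mathbf 1\{i\text{ would be the payee if }\ell_i=\ell\}-\theta_i(\tilde A_i).$$
This depends only on the search drawn and the rivals' blocks, and $|D_{i\ell}|\le B$. By the definition of $y_i$,
$$\mathbb E[D_{i\ell}\mathbf 1_{E_{i\ell}}]=\mathbb E\big[(\theta_i(A_i)-\theta_i(A_i^-))\mathbf 1\{A_i^-\ge\ell\hat a_i/L\}\big].$$
Hence there is $\gamma>0$ such that $\mathbb E[D_{i\ell}\mid E_{i\ell}]\ge\gamma$ whenever $\Pr(E_{i\ell})>0$.

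**Step 4: Timing.** As in Gershkov and Szentes (2009), agents should not learn their place in the sequence. I use the following theorem (Jakobsen 2015; see Jakobsen, Sørensen, and Conitzer 2016, Section 4).

> For every $M$ and $\varepsilon>0$, there are bounded random positive integers $t_1<\dots<t_M$ such that any two subsequences of equal length have laws within $\varepsilon$ in total variation.

Take $M=nL$ and draw the $t_k$ independently of everything else. Divide time into equal slots, each long enough for any firm to work through any one block. Run the $k$-th test in slot $t_k$, by privately calling the firm to work through the block.

At its $\ell$-th call, a firm knows only the list $I$ of slots in which it has been called. Say that $I$ is *bad* if $\mathbb E[D_{i\ell}\mid E_{i\ell},I]<0$. Let $\rho$ be the probability that $(t_1,\dots,t_\ell)$ is a bad list. Given any search and rivals' blocks in $E_{i\ell}$, the probability that $I$ is bad is within $\varepsilon$ of $\rho$. Therefore
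$$0\ge\mathbb E[D_{i\ell}\mathbf 1\{I\text{ bad}\}\mid E_{i\ell}]\ge\rho\gamma-B\varepsilon.$$
The probability that any firm ever receives a bad call is thus at most $nL\varepsilon(1+B/\gamma)$.

**Step 5: Exact incentives.** Instead of making a bad call, the principal dismisses the firm without pay. She does the same if it succeeds outside a call. She then continues the search, drawing the outcomes of that firm's remaining tests with their correct conditional probabilities.

When rivals obey, each of their tests has the same conditional success probability as before. The distributions that firm $i$ faces until its own dismissal are therefore unchanged.

Let $A_i'\le\tilde A_i$ be the firm's reach after allowing for dismissal. Let $\pi(I)$ be the conditional probability that a success at call $I$ makes it the payee. At every call that is actually made,
$$0<\mathbb E[\theta_i(A_i')\mid I]\le\mathbb E[\theta_i(\tilde A_i)\mid I]\le B\pi(I).$$
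If the payee really succeeded at call $I$, pay it $\mathbb E[\theta_i(A_i')\mid I]/\pi(I)$, which is at most $B$. Make no other payments.

By Lemma 2, obedience is an equilibrium. Expected spending is
$$\sum_i\mathbb E[A_i'\theta_i(A_i')]\le\sum_i\mathbb E[A_i\theta_i(A_i)],$$
and the right side is the auction's spending. The loss in expected value is at most
$$V(\{1,\dots,n\})\big[n/L+nL\varepsilon(1+B/\gamma)\big].$$
Let $\varepsilon\to0$ and then $L\to\infty$. ∎

*Proof of Lemma 5.*

**Step 1: Separation.** There are finitely many searches. If the lemma fails, the separating hyperplane theorem gives $\beta\ge0$ and real numbers $\psi_i(\ell),\xi_i(\ell)$ such that the *score*
$$\beta V(Y)-\sum_{i\text{ unpaid}}\psi_i(\ell_i)-\sum_{i\text{ payee}}\xi_i(\ell_i)$$
has a strictly higher expectation under the target than under every search.

Iron $\psi_i$ as in Myerson (1981), letting $\bar\psi_i$ be the increments of the greatest convex minorant of its partial sums. Then $\bar\psi_i$ is nondecreasing. The gap $\Gamma_i(\ell)=\sum_{k\le\ell}(\psi_i(k)-\bar\psi_i(k))$ is nonnegative and vanishes at $L$. If $\Gamma_i(\ell)>0$, then $\bar\psi_i(\ell+1)=\bar\psi_i(\ell)$. Iron $\xi_i$ in the same way.

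Adding a constant to $\psi_i$ or $\xi_i$ adds the same constant to its ironed version. After small generic additions, the strict inequality still holds, and the ironed score has a unique maximizing labeling $\Lambda$ at every profile of blocks. Only firms with $\ell_i\le L$ are eligible.

**Step 2: $\Lambda$ scores at least as well as the target.** Let $\hat z_i(\ell)$ be the probability of being unpaid under any labeling rule. Summation by parts gives
$$\sum_{\ell\le L}(\psi_i(\ell)-\bar\psi_i(\ell))\,\hat z_i(\ell)=\sum_{\ell<L}\Gamma_i(\ell)\big(\hat z_i(\ell)-\hat z_i(\ell+1)\big).$$
For the target this is nonnegative, since $z_i$ is nonincreasing.

For $\Lambda$ it is nonpositive. Suppose $\Gamma_i(\ell)>0$ and $\Lambda$ makes $i$ unpaid when $\ell_i=\ell$. Raising $\ell_i$ by one leaves that labeling's ironed score unchanged and raises no other. The firm stays unpaid, so $\hat z_i(\ell+1)\ge\hat z_i(\ell)$.

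The same argument applies to $\xi_i$. A firm's blocks are equally likely, so in expectation
$$\text{score of }\Lambda\ \ge\ \text{ironed score of }\Lambda\ \ge\ \text{ironed score of target}\ \ge\ \text{score of target}.$$
It remains to show that $\Lambda$ is the outcome of a search.

**Step 3: A greedy rule finds $\Lambda$.** This is an instance of the greedy property of gross substitutes (Paes Leme 2017), and I give a direct proof. Fix a profile. The best ironed score with $Y=J$ is
$$w(J)=\beta g(|J|)+\sum_{i\in J}p_i+\max_{i\in J}r_i,$$
where $p_i=\beta v_i-\bar\psi_i(\ell_i)$, $r_i=(\bar\psi_i(\ell_i)-\bar\xi_i(\ell_i))^+$, and an empty maximum is zero. The function $w$ is submodular and has a unique maximizer $J^*$. Starting from $J=\varnothing$, add a firm with the largest marginal gain for as long as that gain is positive.

Suppose $J\subseteq J^*$ and the rule adds some $i\notin J^*$. Then $J\ne J^*$. Choose $j\in J^*\setminus J$ with the largest $r_j$. Let $m$ and $m'$ be the maxima of $r$ over $J$ and over $J^*\setminus\{j\}$. The greedy choice gives
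$$p_i+(r_i-m)^+\ge p_j+(r_j-m)^+.$$
By the choice of $j$, either $m'=m$ or $r_j\ge m'$. Replacing $m$ by $m'$ therefore lowers the right side by exactly $m'-m$, and it lowers the left side by at most that amount. Swapping $j$ for $i$ in $J^*$ then does not lower $w$, which contradicts uniqueness.

Thus $J\subseteq J^*$ throughout. When the rule stops, submodularity gives $w(J^*)\le w(J)$, so $J=J^*$.

**Step 4: The greedy rule is a search.** A firm's marginal gain depends only on its own block and those of the found firms, and it is nonincreasing in its own block. Evaluate each unfound firm at its lowest untested block, if it has one. Test the firm with the highest evaluation, and stop when no evaluation is positive.

Each evaluation bounds the true gain from above and is exact when the firm is found. This search therefore carries out the greedy rule. The best payee depends only on the found firms' blocks, so the search produces $\Lambda$. This contradicts Step 1. ∎

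*Proof of Corollary 2.* Given an auction, let $\mu_i$ be the measure on $(0,\hat a_i]$ with density $\theta_i/B$ with respect to the law of $A_i$. Then $y_i(u)=\mu_i([u,\hat a_i])$ is the probability that type $u$ is the payee. The $y_i$ are thus the interim probabilities of a rule that allocates one object, and
$$\int\frac B{\theta_i}\,d\mu_i\le1\quad\text{for each }i.\tag{9}$$

Conversely, take any such rule with nonincreasing $y_i$ that vanish above $\hat a_i$ and satisfy (9). It defines laws for the $A_i$, with $Q_i(u)=\Pr(A_i\ge u)\ge y_i(u)$. Pay $B$ to the recipient of the object and put it in $Y$. Add each other firm to $Y$ with probability $(Q_i-y_i)/(1-y_i)$. The result satisfies (6).

The objective is
$$B\sum_i\int\Big(\frac{v_ia}{\theta_i(a)}-\alpha a\Big)\,d\mu_i(a).$$
It is linear on a convex set, and $\mu=0$ satisfies (9) strictly. Lagrange duality gives
$$\mathrm{AUC}=\min_{\eta\ge0}\Big\{\sum_i\eta_i+B\sup\sum_i\int\varphi_i\,d\mu_i\Big\},$$
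where the supremum no longer imposes (9). Replacing each $\varphi_i$ by its majorant yields
$$\sum_i\int\varphi_i\,d\mu_i\le\sum_i\int_0^1\sigma_i^\eta(u)\,y_i(u)\,du\le\mathbb E\Big[\max_i\sigma_i^\eta(u_i)\Big].$$

Now give the object to the firm with the highest positive score, breaking ties by index. Then $y_i$ is nonincreasing, and it is constant on each interval where $\sigma_i^\eta$ is constant. Hence $\mu_i$ charges only points at which $\varphi_i$ touches its majorant, and both inequalities are equalities. Theorem 3 completes the proof. ∎
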